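\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Prob}[Thm]{Problem}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\smod}{\text{-}\underline{\mathrm{mod}}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\StPic}{\operatorname{StPic}}
\newcommand{\Lift}{\operatorname{Lift}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tS}{\widetilde{\Sigma}}

\begin{document}

\title{Lifting stable equivalences of Morita type for Brauer graph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\small{\bf Abstract:} Li, Chen, Liu and Xing recently showed that Brauer graph algebras which are stably equivalent of Morita type are derived equivalent. We determine when a \emph{given} stable equivalence of Morita type is induced by a derived equivalence. If the Brauer graph has a vertex of multiplicity one, then it always is. Otherwise there is a complete obstruction in the first homology group of the graph, computed by winding numbers, and every homology class occurs. This settles the liftability question of Chan, Koenig and Liu for all Brauer graph algebras, in every characteristic.}

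\section{Introduction}

By Rickard \cite{Ri1,Ri2}, a standard derived equivalence between self-injective algebras induces a stable equivalence of Morita type. Deciding which stable equivalences arise in this way is a basic problem, known above all from work on Brou\'e's abelian defect group conjecture. For representation-finite self-injective algebras every stable equivalence of Morita type lifts, by work of Asashiba \cite{As2}, Dugas \cite{Du1} and Chan, Koenig and Liu \cite{CKL}. Hu and Xi \cite{HX} extended this to Frobenius-finite algebras. In infinite type, lifting already fails for the group algebra of the dihedral group of order $8$ (see \cite{CT,Du2}). The following problem is posed in \cite{CKL} in the equivalent language of simple-images.

\begin{Prob}\label{prob}
For which self-injective algebras $A$ does every stable equivalence of Morita type with target $A\smod$ lift to a derived equivalence?
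\end{Prob}

Brauer graph algebras are the natural test case beyond finite type. They are closed under derived equivalence \cite{AZ2} and under stable equivalence of Morita type \cite{CLLX}, and Opper and Zvonareva \cite{OZ} classified them up to derived equivalence. Li, Chen, Liu and Xing \cite{LCLX} proved that the classification under stable equivalence of Morita type is the same. Their proof compares invariants, so the derived equivalence it produces is unrelated to the given functor. They point out a stable auto-equivalence which does not lift \cite[Example~6.4]{LL}, and they solve a weaker version of Problem~\ref{prob} in which one may first compose with a stable auto-equivalence.

We solve Problem~\ref{prob} itself for this class. Our main result is the following.

\begin{Thm}\textnormal{(see Theorem~\ref{thm-lifting})}\label{main-1}
Let $A$ be the Brauer graph algebra of a Brauer graph $\Gamma$ over an algebraically closed field. The following are equivalent:
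\begin{enumerate}
\item every stable equivalence of Morita type $B\smod\to A\smod$, where $B$ is any algebra without semisimple summands, lifts to a derived equivalence;
\item every stable auto-equivalence of Morita type of $A$ lifts to a derived equivalence;
\item $\Gamma$ has a vertex of multiplicity one, or $\Gamma$ is a tree.
\end{enumerate}
\end{Thm}

Thus a single vertex of multiplicity one suffices, whatever the genus and the other multiplicities are. When there is no such vertex, we determine which stable equivalences lift. Let $\StPic(A)$ be the stable Picard group and $\Lift(A)$ its subgroup of liftable elements.

\begin{Thm}\textnormal{(see Theorem~\ref{thm-obstruction})}\label{main-2}
Suppose that all multiplicities of $\Gamma$ are at least two. Every stable equivalence of Morita type $F\colon B\smod\to A\smod$ as above has an obstruction class $o(F)\in H_1(\Gamma,\Z)$, and $F$ lifts if and only if $o(F)=0$. Moreover, $o$ induces a bijection
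\[
\StPic(A)/\Lift(A)\longrightarrow H_1(\Gamma,\Z).
\]
\end{Thm}

The images under $F$ of the simple modules correspond to disjoint arcs on the ribbon surface of $\Gamma$, and $o(F)$ records their winding numbers. The equivalence theorem of \cite{LCLX} and the closure theorem of \cite{CLLX} follow from our results and are not used in the proofs.

We work with the infinite Brauer tree which covers $\Gamma$ (compare \cite{GSS}) and descend by the covering technique of \cite{As1}. Vertices of multiplicity one turn out to be invisible to the stable category, but not to the derived category. Moving one of them around a loop changes winding numbers by two, and this removes the obstruction.

Several ingredients come from earlier work. The description of modules over a Brauer tree algebra by chords goes back to Green \cite{Gr} and Riedtmann \cite{Rie}; see also \cite{CS}. Endpoints of strings were used to count orthogonal stable bricks in \cite{AZ1}. The line field of a ribbon graph, and the construction of derived equivalences from homotopies of such line fields, are taken from \cite{OZ}. We give a direct construction because we need to know the induced stable functor.

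In Section~\ref{sec-prelim} we fix notation. In Section~\ref{sec-main} we construct derived equivalences from graphs on the ribbon surface, describe the images of the simple modules under a stable equivalence, and prove the two theorems. Section~\ref{sec-remarks} contains consequences and an example. Appendix~\ref{sec-appendix} shows that tilting complexes lift to the covering tree.

\section{Preliminaries}\label{sec-prelim}

Throughout, $k$ is an algebraically closed field. Algebras are finite-dimensional, and modules are finite-dimensional left modules unless stated otherwise. In a triangulated category we write $\Hom^*(X,Y)=\bigoplus_i\Hom(X,Y[i])$.

\subsection{Brauer graph algebras}

\subsubsection{Basic definitions}
We use the notation of \cite{LCLX}. A Brauer graph is a connected ribbon graph $\Gamma=(V,H,r,\iota,\rho)$ with a multiplicity function $m\colon V\to\Z_{>0}$. Here $H=H(\Gamma)$ is the set of half-edges, $r(h)$ is the vertex of $h$, $\bar h=\{h,\iota h\}$ is its edge, and $\rho$ gives the cyclic orders. The algebra $A_\Gamma$ has one idempotent for each edge and one generator $\alpha_h\colon\bar h\to\overline{\rho h}$ for each $h\in H$. Let $C_h$ be the path of length $n_h=m(r(h))\operatorname{val}(r(h))$ which starts with $\alpha_h$ and runs around $r(h)$. The relations are
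\[
C_h=C_{\iota h},\qquad \alpha_{\iota\rho h}\,\alpha_h=0 .
\]
The generator $\alpha_h$ is redundant at a truncated vertex, unless $A_\Gamma\cong k[x]/(x^2)$.

We write $P_e$ and $S_e$ for the projective and the simple module at an edge $e$. The algebra $A_\Gamma$ is symmetric. Its indecomposable non-projective modules are string or band modules, and band modules are fixed by $\tau=\Omega^2$ \cite{WW}.

\subsubsection{Hooks and faces}
The \emph{hook} $U_h$ is the uniserial module of length $n_h$ with top $S_{\bar h}$ which follows the path $C_h$. Put $h+1=\rho\iota h$. Then
\[
\Omega U_h\cong U_{h+1}.
\]
From now on we go around each vertex in the direction of $\rho^{-1}$, which is the direction of the maps between projective modules. We identify $h$ with the \emph{corner} between $h$ and $\rho^{-1}h$, so that hooks are also indexed by corners.

Let $\Sigma$ be the compact oriented surface obtained by thickening $\Gamma$. Each edge is crossed by a dual arc with ends on $\partial\Sigma$, and we denote the system of these arcs by $\Delta_0$. Their endpoints are the \emph{marked points}. We label them by $H$ so that the arc dual to $\bar h$ joins $h$ to $\iota h$, and $h+1$ is the marked point after $h$ along $\partial\Sigma$. The boundary segment $[h-1,h]$ faces the corner $h$.

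\subsection{The covering tree}\label{sec-cover}
Regard $\Sigma$ as an orbifold with a cone point of order $m(v)$ at each vertex $v$ with $m(v)>1$. Its orbifold fundamental group $G$ is the free product of $\pi_1(\Gamma)$ and the groups $\Z/m(v)$. It is finite exactly when $A_\Gamma$ is a Brauer tree algebra. In that case every stable equivalence of Morita type lifts, by \cite[Theorem~4.1]{CKL} and \cite[Section~4]{LCLX}. \emph{From here to the end of the proof of Theorem~\ref{thm-obstruction}, we put $A=A_\Gamma$ and assume that $G$ is infinite.}

Let $\tS$ be the universal cover of the orbifold. The preimage $T$ of $\Gamma$ is an infinite, locally finite planar tree. The group $G$ acts freely on its edges, and a vertex over $v$ has a stabilizer of order $m(v)$. The set $H(T)$ is cyclically ordered. The orbits of $h\mapsto h+1$ are infinite and correspond to the components of $\partial\tS$, which we call \emph{boundary lines}. Color the vertices of $T$ alternately with two colors, and give each half-edge the color of its vertex.

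Giving all vertices of $T$ multiplicity one, we obtain a locally bounded symmetric category $A_T$, and $A=A_T/G$. The push-down functor $\pi$ and the pull-up functor $\pi^*$ are exact and preserve projective modules. We have $\pi^*\pi Y\cong\bigoplus_g gY$ and
\begin{equation}\label{eq-cover}
\Hom(\pi Y,\pi Z)\cong\bigoplus_{g\in G}\Hom(gY,Z)
\end{equation}
in the module, stable and bounded derived categories (see \cite{As1}). Every string module is a push-down, because strings lift to $T$.

We also use $A_T$ for other locally finite planar trees $T$ with at least two edges. Its projective modules satisfy the following.
\begin{itemize}
\item[(P1)] $\End(P_e)\cong k[x]/(x^2)$. For $e\ne f$, the space $\Hom(P_e,P_f)$ is one-dimensional if $e$ and $f$ meet, and zero otherwise.
\item[(P2)] If $e\neq f$ meet, a composite of nonzero maps $P_e\to P_f\to P_e$ is nonzero. For distinct edges $e,f,b$ at one vertex, a composite of nonzero maps $P_e\to P_f\to P_b$ is nonzero if and only if $e,f,b$ are in cyclic order.
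\end{itemize}
These properties determine $A_T$, since the scalars in the relations can be removed one vertex at a time. The category of perfect complexes over $A_T$ is $0$-Calabi--Yau.

\subsection{Stable equivalence of Morita type}\label{sec-morita}
A stable equivalence of Morita type is a functor $M\otimes_B-\colon B\smod\to A\smod$, where ${}_AM_B$ and ${}_BN_A$ are projective on each side, $M\otimes_BN\cong A\oplus P$, $N\otimes_AM\cong B\oplus P'$, and $P,P'$ are projective bimodules. It \emph{lifts} if it is isomorphic to the functor induced by a standard derived equivalence.

We always assume that $B$ has no semisimple summands. If $A$ is indecomposable, symmetric and non-simple, then so is $B$ \cite[Proposition~2.1 and Corollary~2.4]{L}. We may take $M$ without projective summands and $N=\Hom_k(M,k)$, and then the two tensor functors are biadjoint. We use two results of Linckelmann \cite[Section~2]{Li}: such a bimodule $M$ takes simple modules to indecomposable modules, and it induces a Morita equivalence if it takes all simple modules to simple modules.

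The next lemma is a case of the restriction technique of \cite{CPX,HX}. We include the proof.

\begin{Lem}\label{lem-corner}
Let $A$ and $B$ be basic, indecomposable, non-simple symmetric algebras. Let $F\colon B\smod\to A\smod$ be of Morita type, and suppose that $F(S')\cong S$ for simple modules $S'$ and $S$. Let $\varepsilon'\in B$ and $\varepsilon\in A$ be the complements of the corresponding primitive idempotents. Then there is a stable equivalence of Morita type $F_0\colon\varepsilon'B\varepsilon'\smod\to\varepsilon A\varepsilon\smod$ such that $F_0(\varepsilon'Y)\cong\varepsilon Z$ whenever $F(Y)\cong Z$ and $\Hom(Y,S')=0=\Hom(Z,S)$.
\end{Lem}

\begin{proof}
With $M,N$ as above, we have isomorphisms of modules $M\otimes S'\cong S$ and $N\otimes S\cong S'$. Together with adjunction they give
\[
\varepsilon M\in\add\varepsilon'B,\quad \varepsilon'N\in\add\varepsilon A,\quad M\varepsilon'\in\add A\varepsilon,\quad N\varepsilon\in\add B\varepsilon'.
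\]
They also give $P\otimes_AS=0=\Hom_A(P,S)$, so $P\in\add(A\varepsilon\otimes_k\varepsilon A)$. Therefore
$\varepsilon M\varepsilon'\otimes_{\varepsilon'B\varepsilon'}\varepsilon'N\varepsilon\cong\varepsilon A\varepsilon\oplus\varepsilon P\varepsilon$, and $\varepsilon P\varepsilon$ is a projective bimodule. By symmetry, $\varepsilon M\varepsilon'$ induces a stable equivalence of Morita type $F_0$, and $F_0(\varepsilon'Y)\cong\varepsilon(M\otimes Y)$. Under the stated conditions, neither $M\otimes Y$ nor $Z$ has $S$ in its top. So they differ only by summands in $\add A\varepsilon$.
\end{proof}

\section{Lifting stable equivalences of Morita type over Brauer graph algebras}\label{sec-main}

\subsection{Slides and derived equivalences}
Let $e\ne f$ be edges of a ribbon graph such that $f$ follows $e$ at a vertex $v$. Let $u$ and $w$ be the other ends of $e$ and $f$ respectively. The \emph{slide} of $e$ along $f$ moves this end of $e$ from $v$ to $w$, where it comes to follow $f$. It destroys the corner $(e,f)$ at $v$ and creates a corner $(f,e)$ at $w$. All other corners \emph{survive}. A slide of a Brauer graph lifts to a $G$-orbit of slides of its covering tree.

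Let $T'$ be a planar tree. A \emph{$T'$-frame} is a family $(Q_e)$, indexed by the edges of $T'$, which generates the perfect complexes over $A_T$ and whose graded morphism spaces $\Hom^*(Q_e,Q_f)$ satisfy (P1) and (P2) when degrees are ignored. It is \emph{equivariant} if $G$ acts on $T'$, freely and with finitely many orbits on edges, and $Q_{ge}$ is always a shift of $gQ_e$.

By the Calabi--Yau property, $\Hom^*(Q_e,Q_e)$ lies in degree zero. By (P2), degrees are additive around each vertex. Since $T'$ is a tree, we can shift the $Q_e$ so that all morphisms have degree zero, uniquely up to a common shift. We always do so.

The frame is then a tilting subcategory. By \cite[Section~9]{Ke} it gives an equivalence of unbounded derived categories taking $P_e$ to $Q_e$. If the trees are finite or the frame is equivariant, this restricts to
\[
\Psi\colon D^b(A_{T'})\longrightarrow D^b(A_T).
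\]
Indeed, in the equivariant case $Y$ has finite-dimensional total cohomology if and only if $\bigoplus_g\Hom^*(gQ,Y)$ is finite-dimensional for all perfect $Q$, and this can be tested on any generating family. As in \cite{Ri1}, $\Psi$ induces a triangle equivalence of stable categories.

Let $c$ be a corner of $T'$ at a vertex $x$. Call $W$ a \emph{hook object at $c$} if the following hold:
\begin{itemize}
\item $\Hom^*(Q_e,W)$ is one-dimensional for the edges $e$ at $x$ and zero for all other edges;
\item the morphism of the frame across a corner at $x$ acts on these spaces by zero if that corner is $c$, and bijectively otherwise.
\end{itemize}
The hook objects at $c$ are exactly the shifts of $\Psi(U_c)$.

\begin{Lem}\label{lem-slide}
Let $(Q_e)$ be a $T'$-frame with equivalence $\Psi'$. Suppose that $T'$ is finite and $T''$ arises from it by a slide, or that the frame is equivariant and $T''$ arises by lifting a slide of $T'/G$. Then there is a $T''$-frame, equivariant in the second case, whose equivalence $\Psi''$ satisfies
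\[
\Psi''(U_c)\cong\Psi'(U_c)[\delta(x)]
\]
for every surviving corner $c$. The integer $\delta(x)$ depends only on the vertex $x$ of $c$.
\end{Lem}

\begin{proof}
First consider a single slide of $e$ along $f$, in any tree. Replace $Q_e$ by the object $C$ in the triangle
\[
Q_e\xrightarrow{p}Q_f\xrightarrow{i}C\xrightarrow{q}Q_e[1],\qquad p\neq0 .
\]
The new family still generates. Let $b\neq e,f$ be an edge. By (P1) and (P2) we have the following.
\begin{itemize}
\item If $b$ is at $v$, then $p$ induces isomorphisms on $\Hom^*(Q_b,-)$ and $\Hom^*(-,Q_b)$, so $C$ and $Q_b$ are orthogonal. They are also orthogonal if $b$ meets neither $e$ nor $f$.
\item If $b$ is at $u$, then $q$ induces isomorphisms on both functors. If $b$ is at $w$, then $i$ does.
\item $\Hom^*(Q_f,C)=ki$ and $\Hom^*(C,Q_f)=kj$, where $ji$ spans the radical of $\End(Q_f)$.
\item $\Hom^*(Q_e[1],C)$ is one-dimensional and lies in degree zero. Hence $\Hom^*(C,C)$ is two-dimensional. It is local because $C$ is indecomposable.
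\end{itemize}
This proves (P1), and the first part of (P2) follows by duality. By duality again, the vanishing of a composite through three distinct edges depends only on their cyclic order. So we may test the second part with $C$ in the middle. The maps $q$ and $i$ show that $C$ behaves like $Q_e$ at $u$ and like $Q_f$ at $w$. Finally, for $b$ at $w$, the composite $Q_f\to C\to Q_b$ is nonzero and $Q_b\to C\to Q_f$ is zero. Thus $C$ follows $Q_f$ at $w$, and we have a frame for the new tree.

Let $W$ be a hook object at a surviving corner at $x$. Then $\Hom^*(-,W)$ inverts $p$ if $x=v$, inverts $q$ if $x=u$, and inverts $i$ if $x=w$. For other $x$ it vanishes on the whole triangle. In each case $W$ is a hook object at the same corner for the new frame, and the degrees in which $\Hom^*(-,W)$ is nonzero change in a way that depends only on $x$.

In the equivariant case, replace every $Q_{ge}$ by the cone of $Q_{ge}\to Q_{gf}$. The new family is equivariant because this morphism is unique up to a scalar. Since $e$ and $f$ lie in different orbits, performing some of these slides does not disturb the corners at which the others take place. Each condition defining a frame or a hook object, apart from the evident generation condition, involves finitely many edges. It therefore follows from finitely many applications of the single case.
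\end{proof}

\subsection{Chords}
A \emph{chord} is a pair of half-edges of $T$ of different colors. Two chords are \emph{disjoint} if they have no common element and do not interlace in the cyclic order. For an indecomposable non-projective $A_T$-module $Y$, put
\[
\partial Y=\{h\in H(T)\mid\sHom(U_h,Y)\ne0\}.
\]

\begin{Prop}\label{prop-chords}
The map $\partial$ is a bijection from the isomorphism classes of indecomposable non-projective $A_T$-modules to the chords. Denote its inverse by $a\mapsto Y(a)$. Then:
\begin{enumerate}
\item $S_{\bar h}=Y(h,\iota h)$, $U_h=Y(h-1,h)$ and $\Omega Y(x,y)=Y(x+1,y+1)$.
\item $\sHom(Y(a),Y(b))=0=\sHom(Y(b),Y(a))$ if and only if $a$ and $b$ are disjoint.
\item If $x,y,y+1,z$ are distinct and in cyclic order, and $\{x,y\}$, $\{y+1,z\}$ are chords, then there is a triangle
$Y(y+1,z)\to Y(x,z)\to Y(x,y)\to Y(y+1,z)[1]$.
\end{enumerate}
\end{Prop}

\begin{proof}
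{\it Step 1: $T$ is a star with $n\geq2$ edges.}
The modules in question are the uniserial modules $M[a,b]$ with composition factors $a,\dots,b$ from the top, where $a\le b<a+n$ and intervals are taken modulo $n$. Label the hook $M[a,a+n-1]$ by $2a$ and the hook $M[b,b]$ by $2b+1$ in $\Z/2n$, so that $\Omega$ adds one.

There is a nonzero map $M[a,b]\to M[c,d]$ exactly when $c\le a\le d\le b$ for a suitable translate of $[c,d]$. It factors through the projective cover $M[c,c+n]$ exactly when $b\geq c+n$. So it is stably nonzero if and only if
\[
2c\le 2a<2d+1\le 2b+1<2c+2n .
\]
This gives $\partial M[a,b]=\{2a,2b+1\}$, the bijection, (1) and (2). For even $x$, statement (3) comes from the exact sequence $0\to M[b+1,d]\to M[a,d]\to M[a,b]\to0$. For odd $x$, apply $\Omega$.

{\it Step 2: $T$ is finite.}
Slides towards a fixed vertex turn $T$ into a star. By Lemma~\ref{lem-slide} there is a triangle equivalence of stable categories which preserves the $\Omega$-orbit of hooks. It transfers all the statements except the formula for $S_{\bar h}$, which holds because $U_h$ and $U_{\iota h}$ are the hooks with top $S_{\bar h}$.

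{\it Step 3: $T$ is infinite.}
Given finitely many modules, choose a finite subtree containing all edges within distance two of their supports. Restriction to this subtree changes neither their morphisms and extensions nor their projective covers and the hooks mapping to them. So everything except surjectivity follows from Step~2.

Given a chord $\{x,y\}$, take the corresponding module over a large finite subtree. By (2), its top is supported on the path from $\bar x$ to $\bar y$. Hence it extends by zero to an $A_T$-module with the same chord.
\end{proof}

\subsection{Spines and line fields}
A \emph{spine} is a graph embedded in the interior of $\Sigma$, with vertex set $V$, whose complement is a collar of $\partial\Sigma$. It is a Brauer graph with the given multiplicities, and its preimage in $\tS$ is its covering tree. The following lemma uses the surgery argument of Hatcher \cite{Ha}.

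\begin{Lem}\label{lem-spines}
Any two spines are connected by isotopies fixing $V$, slides and inverse slides.
\end{Lem}

\begin{proof}
Call an embedded graph $K$ with vertex set $V$ \emph{filling} if its complementary regions are discs and collars of boundary components. Parallel edges and contractible loops are allowed. Form the dual graph of $K$ and identify the vertices given by collars. The spines contained in $K$ are the complements of its spanning trees.

Any two of these spines are therefore connected by exchanges of one edge $e$ for another edge $e'$. The union of two spines related by such an exchange has exactly one disc region, and each of $e,e'$ occurs once among its sides. Sliding the ends of $e$ along the other sides turns $e$ into an arc isotopic to $e'$. So it suffices to connect any filling graph $K$ to $\Gamma$ by adding and removing edges, through filling graphs.

We insert the edges of $\Gamma$ one at a time. Let $a$ be the next one, transverse to $K$. Suppose that it crosses $K$, and follow it from one end to the first crossing, with an edge $e$. Add two arcs which run along this initial part of $a$ and then along the two halves of $e$. They bound a triangle with $e$, so we may remove $e$. The new graph is filling, contains the edges of $\Gamma$ inserted earlier, and has one crossing fewer with $a$. When no crossing is left, add $a$.
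\end{proof}

Let $\Gamma'$ be a spine with covering tree $T'$. For each corner choose a \emph{spoke}, that is, an arc from that corner to $\partial\Sigma$ which ends orthogonally. We take the spokes to be disjoint away from $V$. Edges and spokes cut $\Sigma$ into pieces, each a triangle with an edge as its base and with its apex cut off. Foliating each triangle by arcs joining the two ends of its base gives a line field $\eta_{\Gamma'}$ on $\Sigma\setminus V$. It is radial near $V$ and tangent to all edges and spokes. Put $\eta=\eta_\Gamma$.

We measure angles in half-turns. With a suitable sign convention, which is the same for all spines, the angle from the normal of $\partial\Sigma$ to $\eta_{\Gamma'}$ increases by one from each spoke to the next. Thus $H(T')$ is identified with the set of pairs $(\ell,\beta)$, where $\ell$ is a boundary line and $\beta\colon\ell\to\mathbb R$ is a continuous lift of this angle. A corner corresponds to the lift which vanishes at the end of its spoke, and $h\mapsto h+1$ becomes $\beta\mapsto\beta-1$.

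The angle from $\eta$ to $\eta_{\Gamma'}$ vanishes near $V$, so it defines a map $\Sigma\to\mathbb R/\Z$. Lift it to $\vartheta\colon\tS\to\mathbb R$ and define
\[
\varphi_{\Gamma'}\colon H(T')\longrightarrow H(T),\qquad(\ell,\beta)\longmapsto(\ell,\beta-\vartheta).
\]
This bijection commutes with $h\mapsto h+1$. Up to adding a constant, it is independent of the choices and invariant under isotopy. The same construction compares any two spines, and it is compatible with composition.

\begin{Prop}\label{prop-spine}
For every spine $\Gamma'$ there is an equivariant $T'$-frame $(Q_e)$ whose equivalence $\Psi$ satisfies
\[
\Psi(U_h)\cong U_{\varphi(h)},\qquad \Psi(Y(x,y))\cong Y(\varphi(x),\varphi(y))
\]
in the stable category, where $\varphi=\varphi_{\Gamma'}$. If $\varphi$ commutes with $G$, then $Q_{ge}\cong gQ_e$ for all $g$ and $e$.
\end{Prop}

\begin{proof}
The second formula follows from the first by the definition of $\partial$. The first holds for $\Gamma'=\Gamma$. By Lemma~\ref{lem-spines}, it suffices to pass from a spine $\Gamma'$ to a spine $\Gamma''$ obtained by a slide. Inverse slides are treated in the same way, using the dual of Lemma~\ref{lem-slide}.

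Keep the spokes of the surviving corners. Every boundary line carries such a corner. By Lemma~\ref{lem-slide}, $\Psi'^{-1}\Psi''$ therefore induces a bijection $\psi_1\colon H(T'')\to H(T')$ on hooks. It commutes with $h\mapsto h+1$, and $\psi_1(c)=c+\delta_1(x)$ for each surviving corner $c$ at $x$. The bijection $\psi_2$ defined by the line fields has the same form, with a function $\delta_2$. This is because the two line fields agree near the vertices and along the common spokes, so that $\vartheta$ is locally constant there.

It follows that $\delta_1-\delta_2$ takes the same value at any two vertices which have surviving corners on a common boundary line. Each edge of $T'$ is adjacent to at most one destroyed corner, so on one of its sides both corners survive. Hence $\delta_1-\delta_2$ is constant. After a common shift of the new frame, $\psi_1=\psi_2$.

For the last assertion, the uniqueness of the normalization gives $Q_{ge}\cong gQ_e[\chi(g)]$, with $\chi(g)$ independent of $e$. The description of hook objects then gives $\Psi(U_{gh})\cong g\Psi(U_h)[\chi(g)]$. Thus $\varphi(gh)=g\varphi(h)-\chi(g)$. If $\varphi$ commutes with $G$, then $\chi=0$, since $h\mapsto h+1$ has no finite orbit.
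\end{proof}

\subsection{Dissections}

\begin{Def}\label{def-dissection}
A dissection is a system $\Delta$ of disjoint simple arcs in $\Sigma$, avoiding the cone points, such that:
\begin{enumerate}
\item the endpoints of the arcs are the marked points, each used once;
\item the two endpoints of each lift of an arc to $\tS$ form a chord;
\item each complementary region is a disc with at most one cone point.
\end{enumerate}
We write $X(\Delta)$ for the set of modules $\pi Y(a)$, where $a$ runs through these chords.
\end{Def}

The dual graph $\Gamma_\Delta$ is a Brauer graph. The multiplicity of a region is the order of its cone point, or one if it has none. Its ribbon surface is $\Sigma$, with the same marked points, so its covering tree $T_\Delta$ satisfies $H(T_\Delta)=H(T)$. The two colorings agree up to a global exchange, because both alternate along boundary lines and along lifted arcs, and the union of these is connected.

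\begin{Prop}\label{prop-simple-image}
Let $F\colon B\smod\to A\smod$ be a stable equivalence of Morita type. The images of the simple $B$-modules form the set $X(\Delta)$ for some dissection $\Delta$.
\end{Prop}

\begin{proof}
Call these images $X_1,\dots,X_n$. An indecomposable non-simple self-injective algebra with a simple module fixed by $\tau$ is a local Nakayama algebra \cite[Proposition~2]{AZ1}. As $A$ is representation-infinite, no $X_i$ is a band module. So $X_i=\pi Y(a_i)$ for chords $a_i$.

We have $\dim\sHom(X_i,X_j)=\delta_{ij}$. By \eqref{eq-cover} and Proposition~\ref{prop-chords}(2), the chords $ga_i$ are pairwise disjoint. Every non-projective $A$-module has a nonzero stable map to some $X_i$. Applied to $\pi U_h$, this shows that every $h\in H(T)$ belongs to one of the chords $ga_i$.

Realize $G$ as a convex cocompact Fuchsian group, and $\tS$ as a closed metric neighborhood of the convex hull of its limit set. This is also possible when $G$ is infinite cyclic or infinite dihedral. Then $\tS$ is strictly convex in the hyperbolic plane. Draw the chords $ga_i$ as geodesic segments. They form a locally finite family of disjoint segments. None of them contains a fixed point of an element $g\neq1$, since it would then meet its translate by $g$.

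It remains to show that the closure $R$ of each complementary region is compact, for then $R$ is a disc with finite cyclic stabilizer. Suppose it is not. Its stabilizer acts cocompactly, so it is infinite and contains a hyperbolic element. The axis of this element lies in the convex set $R$. It therefore meets neither $\partial\tS$ nor any of the segments. Since $\tS$ contains no half-plane, the axis splits $H(T)$ into two nonempty intervals $H_1$ and $H_2$. Each is a union of orbits of $h\mapsto h+1$, and each $ga_i$ lies in one of them.

Let $Z_j$ be the direct sum of the modules $Y(ga_i)$ with $ga_i\subseteq H_j$. In the stable category of all $A_T$-modules, finite-dimensional modules are compact. So $Z_1$ and $Z_2$ are orthogonal in all degrees, by Proposition~\ref{prop-chords}. As the $X_i$ generate $A\smod$, the summand $S_e$ of $\pi^*\pi S_e$ lies in the thick subcategory generated by $Z_1\oplus Z_2$. Being indecomposable, it lies in the one generated by a single $Z_j$, and then $\partial S_e\subseteq H_j$. Thus no lift of an arc of $\Delta_0$ joins $H_1$ to $H_2$. This is impossible, because these lifts and the boundary lines form a connected set.
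\end{proof}

A dissection has as many arcs as $\Gamma$ has edges. By the Euler characteristic it has $|V|$ regions. After an isotopy fixing $\partial\Sigma$ and the cone points, each region contains exactly one point of $V$. We then say that $\Delta$ is \emph{in position}. Such an isotopy does not change $X(\Delta)$. If all multiplicities are at least two, every dissection is in position.

Let $\Delta$ be in position, and draw $\Gamma_\Delta$ as a spine. Let the spokes of both $\Gamma$ and $\Gamma_\Delta$ end at the midpoints of the boundary segments. We may then assume that $\eta_{\Gamma_\Delta}=\eta$ along $\partial\Sigma$. The angle between these line fields defines a class
\[
d(\Delta)\in H^1(\Sigma,\partial\Sigma;\Z)\cong H_1(\Sigma,\Z)=H_1(\Gamma,\Z).
\]
The function $\vartheta$ takes a constant integer value $\vartheta_\ell$ on each boundary line $\ell$, and
\begin{equation}\label{eq-phi}
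\varphi_{\Gamma_\Delta}(h)=h+\vartheta_\ell\qquad(h\in\ell).
\end{equation}
The value of $d(\Delta)$ on an arc with a lift from $\ell$ to $\ell'$ is $\vartheta_{\ell'}-\vartheta_\ell$. The arcs of $\Delta$ generate $H_1(\Sigma,\partial\Sigma;\Z)$ and may be drawn transverse to $\eta_{\Gamma_\Delta}$. So, up to sign, $d(\Delta)$ is the list of their winding numbers with respect to $\eta$.

\begin{Lem}\label{lem-push}
Let $\Delta$ be a dissection in position.
\begin{enumerate}
\item $d(\Delta)$ is divisible by two.
\item Let $v\in V$ and $z\in H_1(\Gamma,\Z)$. There is a diffeomorphism $\phi$ of $\Sigma$ which fixes $V$ pointwise and is isotopic to the identity relative to $\partial\Sigma\cup(V\setminus\{v\})$, such that $\phi\Delta$ is a dissection in position and $d(\phi\Delta)=d(\Delta)+2z$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $\{x,y\}$ be a chord of $\Delta$, with $x\in\ell$ and $y\in\ell'$. By Proposition~\ref{prop-spine} and \eqref{eq-phi}, $\{x+\vartheta_\ell,y+\vartheta_{\ell'}\}$ is also a chord. Hence $\vartheta_{\ell'}-\vartheta_\ell$ is even.

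(2) The group $H_1(\Sigma,\Z)$ is generated by simple closed curves $\gamma$ which pass through $v$ and avoid the other vertices. It suffices to treat $z=\pm[\gamma]$. Let $\gamma_+$ and $\gamma_-$ bound a thin annulus around $\gamma$, and let $\phi$ be the product of opposite Dehn twists along them. This diffeomorphism pushes $v$ once around $\gamma$.

A Dehn twist changes the class of a line field by the class of the curve times its winding number, up to a fixed sign (see \cite{Ch}). The line field has one singularity in the annulus, and it is radial. By the Poincar\'e--Hopf theorem, the winding numbers of $\gamma_+$ and $\gamma_-$ differ by two half-turns. So $\phi$ and $\phi^{-1}$ change $d$ by $2[\gamma]$ and $-2[\gamma]$, in some order.

It remains to check Definition~\ref{def-dissection}(2). Vertex stabilizers preserve the coloring of $T$, so the coloring defines an unbranched double cover of the underlying surface of $\Sigma$. The condition on an arc therefore depends only on its homotopy class relative to its endpoints in that surface, and $\phi$ preserves this class.
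\end{proof}

\begin{Prop}\label{prop-realize}
For every dissection $\Delta$ there is a stable equivalence of Morita type
\[
F_\Delta\colon A_{\Gamma_\Delta}\smod\longrightarrow A\smod
\]
such that $F_\Delta(\pi Y(a))\cong\pi Y(a)$ for every chord $a$. In particular, it takes the simple modules to $X(\Delta)$. It can be chosen liftable in each of the following cases:
\begin{enumerate}
\item $\Delta$ is in position and $d(\Delta)=0$;
\item $\Gamma$ has a vertex of multiplicity one.
\end{enumerate}
\end{Prop}

\begin{proof}
{\it Case 1: $\Delta$ is in position and $d(\Delta)=0$.}
By \eqref{eq-phi} we may take $\varphi_{\Gamma_\Delta}$ to be the identity. Proposition~\ref{prop-spine} gives a $T_\Delta$-frame, and we may assume that $Q_{ge}=gQ_e$. Let $Q$ be the direct sum of the $\pi Q_e$ over a set of orbit representatives. It generates the perfect complexes over $A$, so it is a tilting complex by \eqref{eq-cover}. The algebra $B=\End(Q)^{\mathrm{op}}$ is symmetric \cite{Ri2} and is the orbit algebra of the frame.

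Choose the morphisms across corners equivariantly. Then $B$ has the presentation of $A_{\Gamma_\Delta}$, except that $C_h$ and $C_{\iota h}$ may differ by a nonzero scalar. The value of a symmetrizing form on $C_h$ is nonzero and depends only on $r(h)$. Rescaling one generator at each vertex makes all these values equal to one. Thus $B\cong A_{\Gamma_\Delta}$. We use the rescaled morphisms to define $\Psi$; this does not affect hook objects.

Let $\Phi\colon D^b(B)\to D^b(A)$ be a standard equivalence associated with $Q$. For an $A_{T_\Delta}$-module $Z$, formula \eqref{eq-cover} shows that $\Hom^*(Q,\pi\Psi Z)$ is the $B$-module $\pi Z$, placed in degree zero. Hence $\Phi(\pi Z)\cong\pi\Psi Z$. By Proposition~\ref{prop-spine}, the stable functor induced by $\Phi$ has the required property.

{\it Case 2: $m(v)=1$ for some vertex $v$.}
Put $\Delta$ in position and apply Lemma~\ref{lem-push} with $z=-d(\Delta)/2$. As $v$ is not a cone point, the isotopy lifts to $\tS$. So $\phi\Delta$ has the same chords and the same dual Brauer graph as $\Delta$. Case~1 applies to $\phi\Delta$.

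{\it Case 3: all multiplicities are at least two.}
In one corner of $\Gamma$ attach an edge leading to a new vertex of multiplicity one, and call the result $\Gamma^+$. The orbifold is unchanged, but it has two new consecutive marked points. Adding a short arc between them extends $\Delta$ to a dissection $\Delta^+$, whose dual graph is $\Gamma_\Delta$ with one new leaf. The equivalence $F_{\Delta^+}$ of Case~2 takes the new simple module to the new simple module. Lemma~\ref{lem-corner} restricts it to a stable equivalence of Morita type $F_\Delta$ from $A_{\Gamma_\Delta}$ to $A$.

Let $a\subseteq H(T)\subseteq H(T^+)$ be a chord, and let $Y^+$ be its $A_{T^+}$-module. The chord $a$ is disjoint from the chords of the new simple modules, so none of these occurs in the top or socle of $Y^+$. Restriction to $A_T$ is bijective on $\Hom(Z,Z')$ whenever the top of $Z$ and the socle of $Z'$ contain no new simple module. Apply this with $Z$ equal to $Y^+$ or to a hook indexed by $H(T)$, and with $Z'$ equal to $Y^+$ or to its projective cover. It follows that the restriction of $Y^+$ is indecomposable and non-projective, and has chord $a$.

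The same holds for $T_\Delta$. Since restriction commutes with push-down, the formula in Lemma~\ref{lem-corner} gives $F_\Delta(\pi Y(a))\cong\pi Y(a)$.
\end{proof}

\begin{Cor}\label{cor-normal-form}
Every stable equivalence of Morita type $B\smod\to A\smod$ is a Morita equivalence followed by some $F_\Delta$.
\end{Cor}

\begin{proof}
Combine Propositions~\ref{prop-simple-image} and~\ref{prop-realize} with Linckelmann's theorem.
\end{proof}

\subsection{The obstruction}

\begin{Prop}\label{prop-obstruction}
Suppose that all multiplicities of $\Gamma$ are at least two. If $F_\Delta$ lifts, then $d(\Delta)=0$.
\end{Prop}

\begin{proof}
{\it Step 1: passing to the tree.}
Let $\Phi$ be a lift of $F_\Delta$. By Lemma~\ref{lem-tower}, the indecomposable summands of its tilting complex have the form $\pi R_i$, where the perfect complexes $gR_i$ are pairwise non-isomorphic. By \eqref{eq-cover} there are no morphisms of nonzero degree between the $gR_i$. They are compact generators of the derived category, because $P_e$ is a summand of $\pi^*\pi P_e$. So they define a locally bounded symmetric category $\widetilde B$ and, as for frames, an equivalence $D^b(\widetilde B)\to D^b(A_T)$.

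By \eqref{eq-cover}, the images of the simple $\widetilde B$-modules push down to the images of the simple modules under $\Phi$. In the stable category they are therefore the modules $Y(a)$, where $a$ runs through the chords of $\Delta$, that is, the edges of $T_\Delta$. We index the complexes accordingly as $(R_a)$, with $R_{ga}=gR_a$.

{\it Step 2: if $\Hom(R_b,R_a)\neq0$, then $a$ and $b$ have a common vertex in $T_\Delta$.}
Let $Z_h$ be the indecomposable non-projective $\widetilde B$-module corresponding to $U_h$. Consider the region of $\tS$ which contains the segment $[h-1,h]$. Its sides are chords $\{x_1,y_1\},\dots,\{x_n,y_n\}$ with
\[
x_1=h,\qquad x_{i+1}=y_i+1,\qquad y_n=h-1 .
\]
By Proposition~\ref{prop-chords}(3), $U_h=Y(x_1,y_n)$ is an iterated extension of the $Y(x_i,y_i)$ in the stable category. Triangles are represented by short exact sequences with prescribed end terms. Hence all composition factors of $Z_h$ are indexed by sides of this region.

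For $h\in a$, the projective $\widetilde B$-module at $a$ is a summand of the projective cover of $Z_h$. This cover is an extension of $Z_h$ by $\Omega Z_h=Z_{h+1}$. The regions of $Z_h$ and $Z_{h+1}$ are the two regions adjacent to $a$, which proves the claim.

{\it Step 3: comparison with the frame.}
Let $(Q_a)$ and $\Psi$ be given by Proposition~\ref{prop-spine} for the spine $\Gamma_\Delta$. Fix $a$, and let $E$ be the set of edges whose projective modules occur in the minimal complex $K=\Psi^{-1}(R_a)$. This is the smallest set for which $R_a$ lies in the thick subcategory generated by $(Q_e)_{e\in E}$. The corresponding set for $K'=\Psi^{-1}(gR_a)$ is therefore $gE$.

Let $w$ be a leaf of the finite subtree spanned by $E$, and let $f\in E$ be the edge at $w$. By the assumption on multiplicities, some $g\neq1$ fixes $w$. The sets $E$ and $gE$ lie in different branches at $w$. So the only nonzero maps from terms of $K$ to terms of $K'$ are the maps $P_f\to P_{gf}$. Radical endomorphisms annihilate these maps. Hence the complex $\Hom^\bullet(K,K')$ is nonzero and has zero differential, and so $\Hom^*(R_a,R_{ga})\neq0$.

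By Step~2, the edges $a$ and $ga$ have a common vertex. They lie in different branches at $w$, so $w$ is an end of $a$. This holds for every leaf $w$, and therefore $E=\{a\}$. Thus $K$ is an indecomposable minimal complex over $\End(P_a)\cong k[x]/(x^2)$ without self-extensions of nonzero degree. It must be a shift of $P_a$. So $R_a\cong Q_a[s]$. The integer $s$ does not depend on $a$, since both families have their morphisms in degree zero.

The image of a simple module is determined by its morphisms from the tilting family. Hence $Y(a)\cong\Psi(S_a)[s]$ in the stable category. If $a=\{x,y\}$ with $x\in\ell$ and $y\in\ell'$, this says that
\[
\{x,y\}=\{x+\vartheta_\ell-s,\ y+\vartheta_{\ell'}-s\}.
\]
Thus $\vartheta_\ell=\vartheta_{\ell'}$. So $d(\Delta)$ vanishes on every arc of $\Delta$, and $d(\Delta)=0$.
\end{proof}

\begin{Thm}\label{thm-obstruction}
Suppose that all multiplicities of $\Gamma$ are at least two. For a stable equivalence of Morita type $F\colon B\smod\to A\smod$ which takes the simple modules to $X(\Delta)$, put
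\[
o(F)=\tfrac12\,d(\Delta)\in H_1(\Gamma,\Z).
\]
This class does not depend on the choice of $\Delta$, and the following hold.
\begin{enumerate}
\item For two such equivalences, $F_1^{-1}F_2$ lifts if and only if $o(F_1)=o(F_2)$. In particular, $F$ lifts if and only if $o(F)=0$.
\item The map $o$ induces a bijection $\StPic(A)/\Lift(A)\to H_1(\Gamma,\Z)$.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $F_i$ take the simple modules to $X(\Delta_i)$. Up to Morita equivalences, $F_i=F_{\Delta_i}$. Regard $\Sigma$ as the ribbon surface of $\Gamma_{\Delta_1}$, whose multiplicities are again at least two. Then $\Delta_2$ is a dissection for this Brauer graph, with class $d(\Delta_2)-d(\Delta_1)$. By Proposition~\ref{prop-realize}, $F_{\Delta_1}^{-1}F_{\Delta_2}$ takes the simple modules to the $A_{\Gamma_{\Delta_1}}$-modules of this dissection.

Now apply Propositions~\ref{prop-realize}(1) and~\ref{prop-obstruction} to $\Gamma_{\Delta_1}$, together with Linckelmann's theorem. They show that $F_1^{-1}F_2$ lifts if and only if $d(\Delta_1)=d(\Delta_2)$. Taking $F_1=F_2$ shows that $o$ is well defined. This proves (1) and the injectivity in (2).

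Given $z\in H_1(\Gamma,\Z)$, apply Lemma~\ref{lem-push}(2) to $\Delta_0$ and any vertex. The dissection $\phi\Delta_0$ has class $2z$, and its dual Brauer graph is isomorphic to $\Gamma$. So $F_{\phi\Delta_0}$ gives an element of $\StPic(A)$ with obstruction $z$.
\end{proof}

\begin{Thm}\label{thm-lifting}
For every Brauer graph $\Gamma$, the three conditions of Theorem~\ref{main-1} are equivalent.
\end{Thm}

\begin{proof}
If $G$ is finite, all three hold by Subsection~\ref{sec-cover}. Let $G$ be infinite. If some vertex has multiplicity one, all three hold by Corollary~\ref{cor-normal-form} and Proposition~\ref{prop-realize}(2). Otherwise each of them is equivalent to $H_1(\Gamma,\Z)=0$, by Theorem~\ref{thm-obstruction}.
\end{proof}

\section{Some further remarks}\label{sec-remarks}

The trivial extension of a gentle algebra is a Brauer graph algebra with all multiplicities equal to one \cite{Sch}. This gives the following.

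\begin{Cor}
Every stable equivalence of Morita type between the trivial extension of a gentle algebra and an algebra without semisimple summands lifts to a derived equivalence.
\end{Cor}

We can also recover the theorems of \cite{CLLX} and \cite{LCLX} mentioned in the introduction. Let $A$ be a representation-infinite Brauer graph algebra, and let $F\colon B\smod\to A\smod$ be of Morita type. By Corollary~\ref{cor-normal-form}, $B$ is Morita equivalent to a Brauer graph algebra. If $F$ does not lift, choose $F'\in\StPic(A)$ with $o(F')=o(F)$. Then $F'^{-1}F$ lifts. In either case $B$ is derived equivalent to $A$.

Case~3 of the proof of Proposition~\ref{prop-realize} shows that even the non-liftable equivalences come from derived equivalences of slightly larger algebras.

\begin{Cor}
Up to Morita equivalence, every non-liftable stable equivalence of Morita type between Brauer graph algebras is the restriction, in the sense of Lemma~\ref{lem-corner}, of a liftable one between Brauer graph algebras with one more edge.
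\end{Cor}

\begin{Ex}
Let $\Gamma$ be a loop whose vertex has multiplicity $m\geq2$, so that
\[
A\cong k\langle x,y\rangle/(x^2,\ y^2,\ (xy)^m-(yx)^m).
\]
Then $\Sigma$ is an annulus with one cone point and one marked point on each boundary circle. A dissection is a single arc joining the marked points. It is obtained from $\Delta_0$ by moving the two ends $a$ and $b$ times around their circles, and the color condition is $a\equiv b\pmod 2$.

The pair $(n,n)$ corresponds to $\Omega^n$. In general the obstruction is $\pm(a-b)/2\in H_1(\Gamma,\Z)\cong\Z$. For $m=2$ and $\operatorname{char}k=2$, the algebra $A$ is the group algebra of the dihedral group of order $8$, and this agrees with the fact that its endotrivial modules form a free abelian group of rank two \cite{CT}. By Theorem~\ref{main-1}, the obstruction disappears once we attach one edge with a truncated end.
\end{Ex}

\appendix
\section{Lifting rigid complexes to the covering tree}\label{sec-appendix}

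We keep the notation of Subsection~\ref{sec-cover}. The argument combines the openness of orbits of rigid complexes (see \cite{HS}) with the tower method of combinatorial group theory.

\begin{Lem}\label{lem-gradable}
Let $C$ be a finite-dimensional $\Z$-graded algebra, and let $P$ be a bounded complex of projective $C$-modules with $\Hom(P,P[1])=0$ in the homotopy category. Then $P$ is isomorphic to a complex of graded projective modules with maps of degree zero.
\end{Lem}

\begin{proof}
Grade the terms of $P$ arbitrarily. The group $L=\prod_i\operatorname{Aut}_C(P^i)$ acts on the variety of differentials on these terms, and the gradings extend this to an action of $L\rtimes k^\times$. By hypothesis, the tangent space at the given differential equals the tangent space to its $L$-orbit. So this orbit is open and dense in an irreducible component, and the connected group $k^\times$ preserves it.

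The stabilizer of the differential therefore maps onto $k^\times$. A maximal torus of the stabilizer does too, so it contains a one-parameter subgroup mapping to $k^\times$ with some degree $n\geq1$. This gives a $\frac1n\Z$-grading on the complex $P$, compatible with the grading of $C$. Decompose $P$ according to the cosets of $\Z$ and shift each summand.
\end{proof}

\begin{Lem}\label{lem-tower}
Let $P$ be an indecomposable perfect complex over $A$ with $\Hom(P,P[1])=0$. Then $P\cong\pi R$ for a perfect complex $R$ over $A_T$ such that $gR\not\cong R$ for all $g\neq1$.
\end{Lem}

\begin{proof}
Let $N$ be a common multiple of the integers $n_h$. Give $\alpha_h$ and its lifts the degree $N/n_h$. Let $\widehat A$ be a connected component of the resulting $\Z$-covering of $A_T$, and let $\widehat G\subseteq G\times\Z$ be its stabilizer. The degrees of closed walks in the quiver of $A_T$ form the group $N\Z$. Hence $A=\widehat A/\widehat G$ and $A_T=\widehat A/N\Z$.

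A nontrivial torsion element $g\in G$ fixes a vertex. For an edge $e$ at that vertex, there is a path from $e$ to $ge$ of degree strictly between $0$ and $N$. Hence $(g,0)\notin\widehat G$, and $\widehat G$ is torsion-free. In particular, $\widehat G\cap(G\times0)$ acts freely on $T$ and is a free group. It follows that every nontrivial subgroup of $\widehat G$ maps onto $\Z$: either it has nonzero image in the second factor, or it is free.

Consider the pairs $(J,P_J)$, where $J\subseteq\widehat G$ is a subgroup and $P_J$ is a minimal perfect complex over $\widehat A/J$ with push-down $P$. Choose one for which
\[
\mu=\dim_k\End\Bigl(\bigoplus_iP_J^i\Bigr)
\]
is least. The complex $P_J$ is indecomposable. Its endomorphism complex is a direct summand of that of $P$, so $\Hom(P_J,P_J[1])=0$.

Let $C$ be the finite full subcategory of $\widehat A/J$ on the objects occurring in $P_J$. It is connected. Let $\widehat C$ be a connected component of its full preimage in $\widehat A$, with stabilizer $J'\subseteq J$. Then $C=\widehat C/J'$.

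Suppose that $J'\neq1$, and let $J''$ be the kernel of a surjection $J'\to\Z$. Then $\widehat C/J''$ is a connected $\Z$-covering of $C$ and a full subcategory of $\widehat A/J''$. By Lemma~\ref{lem-gradable}, $P_J$ lifts to it. The new value of $\mu$ is the dimension of the degree zero part of $\End(\bigoplus_iP_J^i)$. By minimality, this whole algebra lies in degree zero. The objects occurring in the lift then form a finite connected component of $\widehat C/J''$, which is a contradiction.

Hence $J'=1$, and $P$ lifts to an indecomposable minimal complex $\widehat P$ over $\widehat A$. Let $R$ be its push-down to $A_T$. Suppose that $gR\cong R$. Pulling up to $\widehat A$ and using the Krull--Schmidt property, we find $\hat g\in\widehat G$ over $g$ with $\hat g\widehat P\cong\widehat P$. The element $\hat g$ permutes the finitely many objects occurring in $\widehat P$. Since $\widehat G$ is torsion-free and acts freely on objects, $\hat g=1$. Thus $g=1$.
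\end{proof}

\end{document}
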